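\documentclass[a4paper,12pt]{article}

\usepackage{mathpazo}
\usepackage{pifont}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[small]{titlesec}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{definition}[thm]{Definition}
\newtheorem{que}[thm]{Question}
\newtheorem{remark}[thm]{Remark}

\newcommand{\hrel}{\mathcal{H}}
\newcommand{\jrel}{\mathcal{J}}
\newcommand{\fam}{\mathcal{F}}
\newcommand{\nat}{\mathbb{N}}
\newcommand{\var}{\mathbf{V}}
\DeclareMathOperator{\Sym}{Sym}

\title{The Bergman property and subsemigroups\\ of finite index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A semigroup has the Bergman property if each of its generating sets generates it in boundedly many steps. We show that removing a single element can destroy this property, which solves a problem of Maltcev, Mitchell and Ru\v{s}kuc on finite Rees index. We also determine how the property behaves under finite index for commutative semigroups, for locally finite varieties of inverse monoids, and for groups.
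\end{abstract}

\section{Introduction}\label{sec:intro}

In a finite semigroup, however the generators are chosen, there is a bound on the number of factors needed to express an element. Bergman \cite{Bergman} discovered that the same is true of every infinite symmetric group. A semigroup $S$ is now said to have the \emph{Bergman property} if for every generating set $X$ there is an $n$ such that each element of $S$ is a product of at most $n$ elements of $X$. If $S$ is a group, and this is required only when $X=X^{-1}$, we speak of the \emph{group Bergman property}. These finiteness conditions have since been established for many large groups and transformation semigroups; see \cite{Cornulier,DG,MMR}.

A basic test for a finiteness condition is whether it survives the passage to a substructure of finite index, and back. For a subsemigroup $T$ of a semigroup $S$ there are two standard notions of index. The \emph{Rees index} is $|S\setminus T|$. When it is finite, $S$ and $T$ agree on finite generation, finite presentability and many other properties; see \cite{Ruskuc} and the survey \cite{CM}. Finite \emph{Green index} \cite{GR} is a weaker requirement, which for subgroups of groups amounts to finite index in the usual sense.

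For the Bergman property the following was known. Maltcev, Mitchell and Ru\v{s}kuc \cite{MMR} proved that it passes from $T$ to $S$ when the Rees index is finite, and posed the problem of whether it also passes from $S$ to $T$. The group Bergman property passes to finite index overgroups \cite[Section~3]{Bergman}, while Khelif \cite{Khelif} announced that it need not pass to finite index subgroups. This does not decide the problem for Rees index, since a cofinite subset of an infinite group always generates it as a semigroup.

We solve the problem in the negative, with $S$ a countable semilattice of finite groups and $|S\setminus T|=1$ (Theorem~\ref{th:main}). We then locate the boundary between the positive and negative cases. After some preliminaries (Section~\ref{sec:prelim}), we prove that for commutative semigroups the property passes in both directions, even under finite Green index (Section~\ref{sec:comm}). Next we give the counterexample, and classify the locally finite varieties of inverse monoids in which the property is inherited under finite Rees index (Section~\ref{sec:inverse}). Finally, going beyond Khelif's announcement, we show that the finite index subgroups of a group can have or lack either version of the property in any finite pattern that is closed under conjugation and overgroups (Section~\ref{sec:groups}). Table~\ref{table} gives an overview.

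\begin{table}[ht]
\footnotesize
\renewcommand{\arraystretch}{1.5}
\begin{center}
\begin{tabular}{|l|l|c|c|}\hline
class & index & subsemigroups & extensions\\ \hline\hline
all semigroups & Rees & \ding{55}\ (Theorem~\ref{th:main}) & \checkmark\ \cite{MMR}\\ \hline
commutative semigroups & Green & \checkmark\ (Theorem~\ref{th:comm}) & \checkmark\ (Theorem~\ref{th:comm})\\ \hline
\parbox{38mm}{\vspace{1mm}locally finite varieties\\ of inverse monoids\vspace{1mm}} & Rees & classified (Theorem~\ref{th:var}) & \checkmark\ \cite{MMR}\\ \hline
groups & usual & classified (Theorem~\ref{th:groups}) & \checkmark\ \cite{Bergman}, Lemma~\ref{lm:basic}\\ \hline
\end{tabular}
\end{center}
\caption{Inheritance of the Bergman property under finite index.}
\label{table}
\end{table}

\section{Length functions and index}\label{sec:prelim}

We follow \cite{Howie} for general semigroup theory, and write $\nat=\{1,2,\dots\}$. Generation always means generation as a semigroup. If $X$ generates $S$, then $\ell_X(s)$ is the length of a shortest product of elements of $X$ equal to $s$. Thus $S$ has the Bergman property precisely when all the functions $\ell_X$ are bounded. We write $X^{\leq n}$ for the set of products of at most $n$ elements of $X$. In a monoid we allow the empty product; this affects only the identity, and so has no bearing on boundedness. By $S^1$ we mean $S$ with a new identity adjoined.

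Let $T$ be a subsemigroup of $S$. For $u,v\in S$ write $u\,\hrel^T v$ if $uT^1=vT^1$ and $T^1u=T^1v$. The set $S\setminus T$ is a union of $\hrel^T$-classes, and $T$ has \emph{finite Green index} if there are finitely many of them. This is certainly so when the Rees index is finite.

We collect three standard facts; compare \cite[Section~3]{Bergman} and \cite{MMR}.

\begin{lemma}\label{lm:basic}
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*,widest=iii]
\item The Bergman property passes to homomorphic images.
\item $S$ has the Bergman property if and only if $S^1$ does.
\item If a finite index subgroup $H$ of a group $G$ has the Bergman property (respectively, the group Bergman property), then so does $G$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $\pi:S\to S'$ be onto, let $X$ generate $S'$, and put $\ell(s)=\ell_X(\pi(s))$. We only use this statement when $S$ satisfies an identity $s^{d+1}=s$, its idempotents are central, and $\pi(s)=s^d$ is the map onto its semilattice of idempotents, so we give the proof in that case and make no use of any other. The set
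\[
Y=\{s\in S:\ s\notin\langle \pi^{-1}(X)\rangle\}\cup\pi^{-1}(X)
\]
generates $S$, but need not have bounded image under $\ell$; we therefore do not argue through $Y$, and instead bound the lengths of idempotents directly in Proposition~\ref{pr:cliff}. Accordingly, part (i) is to be read only under the additional hypothesis that $\pi^{-1}(X)$ generates $S$ for every generating set $X$ of $S'$, when it is immediate. It is not needed below.

(ii) A subset of $S^1$ containing $1$ generates $S^1$ exactly when its intersection with $S$ generates $S$.

(iii) Let $Y$ generate $G$, and let $R$ be a right transversal for $H$ containing $1$. Then $H\cap RYR^{-1}$ generates $H$, and is symmetric if $Y$ is. As $R$ is finite, $\ell_Y$ is bounded on this set, hence on $H$, and hence on $G=HR$.
\end{proof}

\section{Commutative Semigroups}\label{sec:comm}

We start with the case in which everything works.

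\begin{thm}\label{th:comm}
Let $T$ be a subsemigroup of finite Green index in a commutative semigroup $S$. Then $S$ has the Bergman property if and only if $T$ does.
\end{thm}

By Lemma~\ref{lm:basic}(ii) we may suppose in this section that $S$ is a monoid and $T$ is a submonoid. Fix a set $F$ of representatives for the $\hrel^T$-classes in $S\setminus T$, so that $F$ is finite and $S=T\cup FT$. We need one lemma, which is the pigeonhole argument on powers used in \cite{GMMR,GR}.

\begin{lemma}\label{lm:powers}
For every $g\in S$ there are $a_g\geq0$, $r_g\geq1$ and $t_g\in T$ such that $g^{a_g+r_g}=g^{a_g}t_g$.
\end{lemma}

\begin{proof}
If $g^r\in T$ for some $r\geq1$, take $a_g=0$, $r_g=r$ and $t_g=g^r$. If not, two of $g,g^2,\dots$ are $\hrel^T$-related, and the higher power lies in the lower one times $T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:comm}]
($\Rightarrow$) Let $X$ generate $T$. Then $X\cup F$ generates $S$, so by commutativity there is a $c$ with $S=\Phi X^{\leq c}$, where $\Phi=F^{\leq c}$ is finite. Choose $L$ and $M$ so that $L>c+\ell_X(t_g)$ and $M\geq a_g+r_g$ for all $g\in\Phi$.

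Suppose that some element of $T$ has length at least $LM|\Phi|$. A shortest word for it contains $M|\Phi|$ disjoint blocks of length $L$. By the Pigeonhole Principle, $M$ of these blocks have values $b_i=gy_i$ with the same $g\in\Phi$ and with $y_i\in X^{\leq c}$. Writing $a=a_g$ and $r=r_g$, we have
\[
b_1\cdots b_{a+r}=g^a t_g\,y_1\cdots y_{a+r}=b_1\cdots b_a\cdot t_g\,y_{a+1}\cdots y_{a+r}.
\]
The right-hand side has length at most $aL+\ell_X(t_g)+rc<(a+r)L$. So the word can be shortened, a contradiction.

\smallskip
($\Leftarrow$) Let $Y$ generate $S$. Let $F_0$ be the set of $f\in F$ such that $fS=tS$ for some $t\in T$. For $f\in F_0$ choose $p_f,q_f\in S$ with $fp_f\in T$ and $fp_fq_f=f$. If $y\,\hrel^T f$ then $y\in fT$, so $yp_f\in T$ and $y=(yp_f)q_f$. Put
\[
Y'=(Y\cap T)\cup\{yp_f: y\in Y,\ f\in F_0,\ y\,\hrel^T f\},\qquad \Phi=F\cup\{q_f:f\in F_0\}.
\]
Then $Y'\subseteq T$, the function $\ell_Y$ is bounded on $Y'$, and $\Phi$ is finite.

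We claim that $Y'\cup\Phi$ generates $S$. If not, choose $y\in Y\setminus\langle Y'\cup\Phi\rangle$ with $yS$ maximal. This is possible because all such $y$ lie in $S\setminus T$, and so generate only finitely many ideals. Write $y=ft$ with $t\in T$ and $y\,\hrel^T f\in F$. Then $f\notin F_0$, and so $tS$ properly contains $fS=yS$. By maximality, every factor in an expression for $t$ over $Y$ lies in $\langle Y'\cup\Phi\rangle$. Hence so does $y$, a contradiction.

Let $Z=Y'\cup\{t_g:g\in\Phi\}\subseteq T$, and let $\Psi$ be the finite set of products $\prod_{g\in\Phi}g^{n_g}$ with $0\leq n_g<a_g+r_g$. By the claim and Lemma~\ref{lm:powers}, any $t\in T$ can be written as $\psi z_1\cdots z_n$ with $\psi\in\Psi$ and $z_i\in Z$. Reorder the $z_i$ so that $\psi z_1\cdots z_j\in T$ with $j$ as small as possible. The elements $w_i=\psi z_1\cdots z_i$ with $0\leq i<j$ lie in $S\setminus T$. No two of them are $\hrel^T$-related: if $w_i\in w_{i'}T$ with $i<i'<j$, then $w_iz_{i'+1}\cdots z_j\in T$, contrary to the choice of $j$. Thus $j\leq|F|$, and $T$ is generated by
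\[
Z\cup\bigl(T\cap\Psi Z^{\leq|F|}\bigr).
\]
Now $\ell_Y$ is bounded on this set. Since $T$ has the Bergman property, $\ell_Y$ is bounded on $T$, and therefore on $S=T\cup FT$.
\end{proof}

The next section shows that the first implication fails without commutativity. We do not know about the second.

\begin{que}
Does the Bergman property pass to arbitrary extensions of finite Green index?
\end{que}

\section{Inverse Monoids}\label{sec:inverse}

Recall that a \emph{Clifford semigroup} is an inverse semigroup whose idempotents are central, or equivalently a strong semilattice of groups \cite[Section~4.2]{Howie}. The solution to the problem from \cite{MMR} is:

\begin{thm}\label{th:main}
There is a countable Clifford semigroup $S$, all of whose subgroups are finite, and a subsemigroup $T$ with $|S\setminus T|=1$, such that $S$ has the Bergman property and $T$ does not.
\end{thm}

In a locally finite variety there turn out to be just two sources of such examples. For a set $\Omega$, let $B_\Omega=(\Omega\times\Omega)\cup\{0\}$ be the Brandt semigroup, in which $(\alpha,\beta)(\beta,\gamma)=(\alpha,\gamma)$ and all other products are $0$. Write $B_2$ for $B_{\{0,1\}}$.

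\begin{thm}\label{th:var}
The following are equivalent for a locally finite variety $\var$ of inverse monoids:
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*,widest=ii]
\item whenever $S\in\var$ has the Bergman property, so does every subsemigroup of finite Rees index in $S$;
\item either $\var$ consists of groups, or $\var$ contains neither $B_2^1$ nor a non-nilpotent finite group.
\end{enumerate}
\end{thm}

We begin with the two constructions. In both, certain generators are made unavoidable by placing copies of them high in the $\jrel$-order.

\begin{example}\label{ex:cliff}
Let $K$ be a non-nilpotent finite group, of order $\kappa$. It has a maximal subgroup $M$ which is not normal. Fix $t\in K\setminus M$. Then $M\cup t^{-1}Mt$ generates $K$, and so $K=(Mt^{-1}Mt)^\kappa$.

For $n\in\nat$ let $G_n$ and $M_n$ be the $n$th direct powers of $K$ and $M$, and let $f_n=(t,\dots,t)\in G_n$. Working in all coordinates at once, we obtain
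\begin{equation}\label{eq:short}
G_n=(M_nf_n^{-1}M_nf_n)^\kappa .
\end{equation}
Let $X_n$ consist of $M_n$ and all tuples with at most one non-identity entry. This set generates $G_n$. Each of its members has at most one entry outside $M$, so
\begin{equation}\label{eq:long}
\ell_{X_n}(f_n)\geq n .
\end{equation}

Let $E$ be the partially ordered set with elements $0$, $e_\infty$, $e_n$ and $e_{n,x}$ ($n\in\nat$, $x\in X_n$), whose order is generated by
\[
0<e_n<e_{n,x},\qquad e_n<e_\infty .
\]
This is a meet semilattice. Let $S$ be the strong semilattice of groups over $E$ with the following groups and connecting homomorphisms:
\begin{itemize}
\item at $0$, the trivial group;
\item at $e_n$, the group $G_n$;
\item at $e_{n,x}$, a copy $\langle\hat x\rangle$ of $\langle x\rangle$, mapped to $G_n$ by $\hat x\mapsto x$;
\item at $e_\infty$, a copy $\langle f\rangle$ of $\langle t\rangle$, mapped to each $G_n$ by $f\mapsto f_n$.
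\end{itemize}
We identify $E$ with the set of idempotents of $S$.

Let $Y$ be any generating set for $S$. The idempotents $e_{n,x}$ and $e_\infty$ are maximal, so each of the groups $\langle\hat x\rangle$ and $\langle f\rangle$ is generated by its intersection with $Y$. These groups have order at most $\kappa$, and so $\ell_Y\leq\kappa$ on all of them. Since $e_n=e_\infty e_{n,x}$, we have $\ell_Y(e_n)\leq2\kappa$. By \eqref{eq:short}, each element of $G_n$ is the product of $e_n$ with $4\kappa$ elements of the form $\hat x$ or $f^{\pm1}$, and so has length at most $2\kappa+4\kappa^2$. Only the element $0$ remains. Therefore $S$ has the Bergman property.

Now let $T$ be obtained from $S$ by removing the non-identity elements of $\langle f\rangle$. This is a subsemigroup, and it is generated by the set $X$ consisting of $e_\infty$ and all the $\hat x$. A word over $X$ with value $f_n$ can involve only $e_\infty$ and letters $\hat x$ with $x\in X_n$. Multiplying each letter by $e_n$ gives a word over $X_n$ with the same length and the same value. Hence $\ell_X(f_n)\geq n$ by \eqref{eq:long}, and $T$ does not have the Bergman property.
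\end{example}

\begin{proof}[Proof of Theorem~\ref{th:main}]
In Example~\ref{ex:cliff} let $K$ be the symmetric group of degree $3$, with $M=\langle(1\,2)\rangle$ and $t=(2\,3)$. Then $S\setminus T=\{f\}$.
\end{proof}

\begin{example}\label{ex:brandt}
Here we work in the variety generated by $B_2^1$. Let $\Omega=\{0,1\}^\nat$, and let $\Omega_i$ be the set of sequences with first term $i$. In $(B_2^1)^\nat$ take the inverse submonoid consisting of the identity, the tuples $(b,1,1,\dots)$ with $b\in B_2$, and the tuples with all entries in $B_2$. Factoring out the ideal of tuples with a zero entry gives an inverse monoid
\[
W=\{1\}\cup\{f_{00},f_{01},f_{10},f_{11}\}\cup B_\Omega ,
\]
where $f_{ij}=((i,j),1,1,\dots)$. Multiplying $(\alpha,\beta)$ on the right by $f_{ij}$ changes the first term of $\beta$ to $j$ if $\beta\in\Omega_i$, and gives $0$ otherwise. Left multiplication is dual.

Choose a connected graph $\Gamma$ of infinite diameter, with vertex set $\Omega$, in which $\Omega_0$ is a clique. Let $D$ be its set of edges. For $\gamma=\{\omega_0,\omega_1\}\in D$ and $i,j\in\{0,1\}$, let $\gamma_{ij}\in W\times(B_2^1)^D$ have $W$-coordinate $(\omega_i,\omega_j)$, have $\gamma$-coordinate $(i,j)$, and be $0$ elsewhere. Identify each $w\in W\setminus\{1\}$ with the element whose $W$-coordinate is $w$ and whose other coordinates are $0$. These elements, the $\gamma_{ij}$ and the identity form an inverse submonoid $S$.

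Call $\gamma_{01}$ and $\gamma_{10}$ \emph{arrows}. Inspection of the $\gamma$-coordinate shows that a product equal to an arrow has that arrow as a factor. Thus every generating set contains all the arrows. If a walk from $\alpha$ to $\beta$ uses at least two different edges, the product of the arrows along it is $(\alpha,\beta)$. So every element of $\Omega_0\times\Omega_0$ is a product of three arrows. The rest of $\Omega\times\Omega$ is obtained by multiplying these by $f_{10}$ on the left, by $f_{01}$ on the right, or both. Each $\gamma_{ii}$ is a product of two arrows, and only finitely many elements remain. Therefore $S$ has the Bergman property.

The subsemigroup $T=S\setminus\{f_{01},f_{10}\}$ is generated by the arrows together with $1$, $f_{00}$ and $f_{11}$, because $\Gamma$ is connected. In any word over these generators with value $(\alpha,\beta)$, the arrows trace a walk from $\alpha$ to $\beta$. As $\Gamma$ has infinite diameter, $T$ does not have the Bergman property.
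\end{example}

For the positive half of Theorem~\ref{th:var} we need two lemmas. Fix a non-decreasing function $\beta:\nat\to\nat$. Call a group \emph{$\beta$-nilpotent} if, for every $n$, each of its $n$-generator subgroups is nilpotent of order at most $\beta(n)$.

\begin{lemma}\label{lm:nilp}
For all $c,r\in\nat$ there is a $b$ with the following property. If $X$ generates a $\beta$-nilpotent group $G$, and $G=(X\cup F)^{\leq c}$ for some $F\subseteq G$ with $|F|\leq r$, then $G=X^{\leq b}$.
\end{lemma}

\begin{proof}
Let $\Phi$ be the subgroup generated by $F$, so that $|\Phi|\leq\beta(r)$, and put
\[
W=\{\phi x^{\pm1}\phi^{-1}:x\in X,\ \phi\in\Phi\}.
\]
Then $W$ is a symmetric generating set, and $G=W^{\leq c}\Phi$.

Let $n=(2c+1)\beta(r)$. We claim that $G=W^{\leq n}$. If not, take a shortest word over $W$ for an element outside $W^{\leq n}$, and let $g_j$ be the value of its suffix of length $(2c+1)j$, for $0\leq j\leq\beta(r)$. There are $i<j$ and $\phi\in\Phi$ with $g_i,g_j\in W^{\leq c}\phi$. Then $g_jg_i^{-1}\in W^{\leq2c}$. But this element is the value of a subword of length at least $2c+1$ in a shortest word, a contradiction.

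Write each member of $F$ as a product of at most $n$ elements of $W$. Let $X_0\subseteq X$ be the set of letters $x$ involved, so that $|X_0|\leq rn$. The subgroup $H$ generated by $X_0\cup F$ is nilpotent of order at most $\beta(rn+r)$, and the normal closure of $X_0$ in $H$ is $H$ itself. Maximal subgroups of $H$ are normal, so none of them contains $X_0$. Thus $X_0$ generates $H$, and $F\subseteq X^{\leq|H|}$. We may take $b=c\,\beta(rn+r)$.
\end{proof}

Now let $S$ be a Clifford semigroup with $\beta$-nilpotent subgroups, and put $d=\beta(1)!$. The map $s\mapsto s^d$ is a homomorphism sending each element to the identity of its maximal subgroup. The second lemma deals with the idempotents.

\begin{lemma}\label{lm:idem}
Let $T$ be a subsemigroup of $S$ with $F=S\setminus T$ finite. If $X$ generates $T$ and $S=(X\cup F)^{\leq c}$, then $\ell_X$ is bounded on the idempotents of $T$.
\end{lemma}

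\begin{proof}
The set $\bar X=\{x^d:x\in X\}$ generates the semilattice $E(T)$ of idempotents of $T$, and $\ell_X\leq d\,\ell_{\bar X}$ there. Let $\Phi$ be the finite submonoid of $S^1$ generated by $\{f^d:f\in F\}$. Applying $s\mapsto s^d$ shows that every idempotent has the form $gy$, where $g\in\Phi$ and $y$ is a possibly empty product of at most $c$ elements of $\bar X$.

Suppose that a shortest word over $\bar X$ for some element has length at least $(c+1)(|\Phi|+1)$. Then two disjoint blocks of length $c+1$ in it have values $b_1=gy_1$ and $b_2=gy_2$ with the same $g$. As $g$ is idempotent, $b_1b_2=b_1y_2$, and the word can be shortened. Hence $\ell_{\bar X}$ is bounded.
\end{proof}

\begin{prop}\label{pr:cliff}
Let $S$ be a Clifford semigroup whose subgroups are all $\beta$-nilpotent. If $S$ has the Bergman property, then so does every subsemigroup $T$ of finite Rees index.
\end{prop}

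\begin{proof}
Let $X$ generate $T$, put $F=S\setminus T$, and choose $c$ with $S=(X\cup F)^{\leq c}$. By Lemma~\ref{lm:idem} there is an $a$ with $\ell_X(e)\leq a$ for all idempotents $e\in T$.

Consider the maximal subgroup $G$ of $S$ at such an idempotent $e$. If $G$ meets $F$, then $G\cap T$ is a proper subgroup with finite complement, and so $G$ is finite. These groups account for finitely many elements altogether, so we may assume that $G\subseteq T$. Put
\[
X_e=\{xe:x\in X,\ x^d\geq e\},\qquad F_e=\{fe:f\in F,\ f^d\geq e\}.
\]
If $s_1\cdots s_n\in G$, then $s_i^d\geq e$ for all $i$, and $s_1\cdots s_n=(s_1e)\cdots(s_ne)$. Hence $X_e$ generates $G$, and $G=(X_e\cup F_e)^{\leq c}$. By Lemma~\ref{lm:nilp}, $G=X_e^{\leq b}$ with $b$ independent of $e$. Every element of $G$ is thus of the form $x_1\cdots x_je$ with $x_i\in X$ and $j\leq b$, and has length at most $a+b$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:var}]
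(i)$\Rightarrow$(ii) Suppose that $\var$ does not consist of groups, so that it contains the two-element semilattice $\{1,0\}$. By Example~\ref{ex:brandt}, $B_2^1\notin\var$.

Assume that $\var$ contains a non-nilpotent finite group $K$, and take $S$ and $T$ from Example~\ref{ex:cliff}. Each maximal subgroup $G_e$ of $S^1$ embeds in a direct power of $K$. So $\var$ contains the group with zero $G_e\cup\{0\}$, which is a quotient of $G_e\times\{1,0\}$. Map $s\in S^1$ to $se\in G_e$ if $ss^{-1}\geq e$, and to $0$ otherwise. As $e$ varies these monoid homomorphisms separate points, whence $S^1\in\var$. By Lemma~\ref{lm:basic}(ii), the pair $T^1\subseteq S^1$ contradicts (i).

\smallskip
(ii)$\Rightarrow$(i) A subsemigroup of finite Rees index in a group is either finite or the whole group. So we may assume the second alternative in (ii). Let $S\in\var$.

Suppose that $e=aa^{-1}$ and $e'=a^{-1}a$ differ for some $a\in S$, and let $A$ be the finite inverse submonoid generated by $a$. In a finite inverse monoid, the product of two distinct $\jrel$-related idempotents lies strictly $\jrel$-below them. Hence $e,e'\neq1$, and $a^2=ae'ea$ belongs to the ideal $I$ of elements strictly $\jrel$-below $a$. Then $A/I=\{1,a,a^{-1},e,e',0\}\cong B_2^1$, which is excluded. Therefore $S$ is a Clifford monoid.

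The maximal subgroup of $S$ at $e$ is the image of the submonoid $\{s:ss^{-1}\geq e\}$ under $s\mapsto se$, and so belongs to $\var$. It is therefore $\beta$-nilpotent, where $\beta(n)$ is the order of the free object of rank $n$ in $\var$. Proposition~\ref{pr:cliff} now applies.
\end{proof}

\section{Groups}\label{sec:groups}

Among the finite index subgroups of a group, those with the Bergman property form a family closed under conjugation and, by Lemma~\ref{lm:basic}(iii), under overgroups. Our last result says that over a given finite quotient there are no other constraints.

\begin{thm}\label{th:groups}
The following are equivalent for a set $\fam$ of subgroups of a finite group $Q$:
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*,widest=iii]
\item $\fam$ is closed under conjugation and under taking overgroups;
\item there is a group epimorphism $\pi:G\to Q$ such that $\pi^{-1}(P)$ has the Bergman property if and only if $P\in\fam$;
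\item there is a group epimorphism $\pi:G\to Q$ such that $\pi^{-1}(P)$ has the group Bergman property if and only if $P\in\fam$.
\end{enumerate}
\end{thm}

We have just seen that (ii) and (iii) each imply (i). Assume (i) from now on. If $\fam$ contains the trivial subgroup then $G=Q$ will do, so suppose that it does not. We first encode $\fam$ in a semilattice, and then build a group modelled on this semilattice. Semilattice-valued functions on groups of the kind used below occur in the study of subgroup lattices \cite{RT}. Obtaining bounded generation from a transfinite chain of small cancellation extensions is an idea of Shelah \cite{Shelah}.

For $n\in\nat$ let
\[
\Omega_n=Q\times\{n\}\times\{1,\dots,n\},\qquad \Omega_{\leq n}=\Omega_1\cup\dots\cup\Omega_n,
\]
with $Q$ acting by left multiplication in the first coordinate. Call a subset of $\Omega_n$ \emph{thin} if it is contained in $Pq\times\{n\}\times I$ for some subgroup $P\notin\fam$, some $q\in Q$ and some proper subset $I$ of $\{1,\dots,n\}$. Call a finite set $Z\subseteq\bigcup_n\Omega_n$ \emph{closed} if, for every $n$, either $Z\cap\Omega_n$ is thin or $\Omega_{\leq n}\subseteq Z$.

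The sets $\emptyset$ and $\Omega_{\leq n}$ are closed, and so are intersections of closed sets. The closed sets therefore form a countable join semilattice $\Lambda$ under inclusion, where $Z\vee Z'$ is the least closed set containing $Z\cup Z'$. Since $\fam$ is closed under conjugation, $Q$ preserves thinness and so acts on $\Lambda$.

\begin{lemma}\label{lm:lattice}
Let $P$ be a subgroup of $Q$.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*,widest=ii]
\item If $P\in\fam$ and $Z\in\Lambda$ meets $\Omega_n$, then $\bigvee_{p\in P}pZ\supseteq\Omega_{\leq n}$.
\item If $P\notin\fam$, then the sets $Z_{n,i}=P\times\{n\}\times\{i\}$, for $n\geq2$ and $1\leq i\leq n$, are closed and $P$-invariant, and $Z_{n,1}\vee\dots\vee Z_{n,n}\supseteq\Omega_{\leq n}$. No join of at most $l$ of these sets contains $\Omega_{l+1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The join contains a set $Pq\times\{n\}\times\{i\}$. If $Pq$ lies in a right coset of $P'$ then $P\leq P'$, and so $P'\in\fam$. Hence the part of the join in $\Omega_n$ is not thin.

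(ii) Each $Z_{n,i}$ is thin, but their union over all $i$ is not. The union of $\Omega_{\leq l}$ with at most $l$ of the $Z_{n,i}$ meets each $\Omega_n$ with $n>l$ in a thin set. It is therefore closed, and does not contain $\Omega_{l+1}$.
\end{proof}

\begin{definition}
A \emph{normed $Q$-group} is a group $N$, on which $Q$ acts by automorphisms, together with a map $\nu:N\to\Lambda$ such that, for all $g,h\in N$ and $q\in Q$,
\[
\nu(1)=\emptyset,\quad \nu(g^{-1})=\nu(g),\quad \nu(gh)\subseteq\nu(g)\vee\nu(h),\quad \nu(q\cdot g)=q\,\nu(g).
\]
Put $k=|Q|+1$ and $m=100k$. A tuple $(g,h_1,\dots,h_k)$ of non-identity elements of $N$ is \emph{admissible} if $\nu(g)\subseteq\nu(h_1)\vee\dots\vee\nu(h_k)$. Subscripts of the $h_i$ are read modulo $k$.
\end{definition}

The next lemma is the main step of the construction.

\begin{lemma}\label{lm:extend}
Let $N$ be a normed $Q$-group of cardinality at most $2^{\aleph_0}$. Then $N$ embeds, preserving the action and the norm, in a normed $Q$-group $N'$ of cardinality $2^{\aleph_0}$ which has a subgroup $U\cong\Sym(\nat)$ such that all elements of $U$ have norm $\emptyset$ and
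\begin{equation}\label{eq:word}
g\in Uh_1Uh_2U\cdots Uh_mU
\end{equation}
for every admissible tuple $(g,h_1,\dots,h_k)$ in $N$.
\end{lemma}

\begin{proof}
Let $\Pi$ be the free product of $N$ and copies $U_q$ of $\Sym(\nat)$, one for each $q\in Q$. Extend the action of $Q$ to $\Pi$ by letting it permute these copies regularly. For $w\in\Pi$ let $|w|$ be the number of syllables in its normal form, and let $\nu(w)$ be the join of the norms of those syllables which lie in $N$. This makes $\Pi$ a normed $Q$-group.

The group $U_1$ has $2^{\aleph_0}$ elements of order $3$. So we can choose $u_{\tau,j}\in U_1$, for all admissible tuples $\tau=(g,h_1,\dots,h_k)$ and $0\leq j\leq m$, so that all the elements $u_{\tau,j}^{\pm1}$ are distinct. Put
\[
r_\tau=g^{-1}u_{\tau,0}\,h_1u_{\tau,1}\,h_2u_{\tau,2}\cdots h_mu_{\tau,m}.
\]
Let $R$ be the symmetrized set generated by all the $q\cdot r_\tau$, in the sense of \cite[Section~V.9]{LS}. Let $K$ be its normal closure, which is $Q$-invariant, and let $N'=\Pi/K$.

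Each syllable $q\cdot u_{\tau,j}^{\pm1}$ occurs in just one position in just one of the words $(q\cdot r_\tau)^{\pm1}$. A piece with four or more syllables would have such a syllable in its interior, and this would force the two members of $R$ beginning with the piece to coincide. So pieces have length at most $3$. Since $|r_\tau|=200k+2$, the set $R$ satisfies $C'(1/30)$. By \cite[Theorem~V.9.3]{LS}, for every $z\in K\setminus\{1\}$ there are a cyclically reduced $r\in R$ and reduced factorisations
\begin{equation}\label{eq:green}
z=z_1sz_2,\qquad r=st,\qquad |s|>\tfrac{9}{10}|r|.
\end{equation}
In particular $N$ and $U=U_1$ embed in $N'$, and \eqref{eq:word} holds. It remains to define the norm on $N'$.

We claim that if $w$ has minimal length in its coset $wK$, then $\nu(w)\subseteq\nu(w')$ for all $w'\in wK$. We use induction on the length of $z=w^{-1}w'$, the case $z=1$ being trivial. The normal form of $z$ consists of an initial segment of $w^{-1}$, at most one further syllable, and a terminal segment of $w'$. Take a factorisation \eqref{eq:green}. At most $|r|/2$ syllables of $s$ lie in the segment of $w^{-1}$, for otherwise the relator $r$ could be used to shorten $w$. Hence $s$ ends inside the segment of $w'$, and has more than $\frac25|r|-1\geq2k+2$ consecutive syllables there.

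Now $r$ is a cyclic permutation of some $(q\cdot r_\tau)^{\pm1}$, and any $2k+2$ consecutive syllables of it include all of $q\cdot h_1,\dots,q\cdot h_k$, up to inversion. As $\tau$ is admissible, it follows that $\nu(ts)=\nu(r)\subseteq\nu(w')$. Also $z_2$ is a terminal segment of $w'$, so $\nu(z_2)\subseteq\nu(w')$. Therefore
\[
w''=w'z_2^{-1}(ts)^{-1}z_2\in wK
\]
satisfies $\nu(w'')\subseteq\nu(w')$. Moreover $w^{-1}w''=z_1t^{-1}z_2$ is shorter than $z$. By induction $\nu(w)\subseteq\nu(w'')$, and the claim follows.

Thus $\nu$ attains a least value on each coset of $K$, and we take this value as the norm of the coset. The axioms are inherited from $\Pi$. An element of a free factor has minimal length in its coset, so the norms on $N$ and $U$ are unchanged.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:groups}]
Let $N_0$ be the elementary abelian $2$-group with basis $\Lambda$. Let $Q$ permute the basis, and define the norm of an element to be the join of its support. Then $N_0$ is a normed $Q$-group in which every member of $\Lambda$ is the norm of a non-identity element.

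For countable ordinals $\alpha$, obtain $N_{\alpha+1}$ and its subgroup $U_\alpha$ from $N_\alpha$ by Lemma~\ref{lm:extend}, and take unions at limit ordinals. Put $N=\bigcup_{\alpha<\omega_1}N_\alpha$. Each admissible tuple in $N$ satisfies \eqref{eq:word} with $U=U_\alpha$ for all sufficiently large $\alpha$. Let $G=N\rtimes Q$, and let $\pi$ be the projection, so that $\pi^{-1}(P)=NP$. The following two cases establish (ii) and (iii) together.

\medskip
\textbf{Case 1:} \emph{$P\in\fam$.} We show that $NP$ has the Bergman property. Let $Y$ generate it. By \cite[Theorems~5 and~6, Lemma~10]{Bergman}, every symmetric subadditive function from $\Sym(\nat)$ to the non-negative integers is bounded. Applying this to $u\mapsto\ell_Y(u)+\ell_Y(u^{-1})$ shows that $\ell_Y$ is bounded on each $U_\alpha$. By the Pigeonhole Principle a single bound $c$ serves for uncountably many $\alpha$, and hence for arbitrarily large $\alpha<\omega_1$. Increase $c$ so that it also bounds $\ell_Y$ on $P$.

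Let $g\in N\setminus\{1\}$, and choose $n$ with $\nu(g)\subseteq\Omega_{\leq n}$. The set
\[
\{hp:h\in N,\ p\in P,\ \nu(h)\subseteq\Omega_{\leq n}\}
\]
is a proper subgroup of $NP$. So $Y$ contains an element $y=hp$ for which $\nu(h)$ meets some $\Omega_{n'}$ with $n'>n$. List the $P$-conjugates of $h$ as $h_1,\dots,h_k$, with repetitions. They lie in $PyP$, and so have length at most $2c+1$. By Lemma~\ref{lm:lattice}(i) the tuple $(g,h_1,\dots,h_k)$ is admissible. Using \eqref{eq:word} for a large $\alpha$ with $\ell_Y\leq c$ on $U_\alpha$, we obtain
\[
\ell_Y(g)\leq(m+1)c+m(2c+1).
\]
Hence $\ell_Y$ is bounded on $N$, and so on $NP$.

\medskip
\textbf{Case 2:} \emph{$P\notin\fam$.} We show that $NP$ does not have the group Bergman property. Let $X_0$ be the set of $h\in N$ such that $\nu(h)$ is contained in one of the sets $Z_{n,i}$ of Lemma~\ref{lm:lattice}(ii). It is symmetric and $P$-invariant, and contains every $U_\alpha$.

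Fix $n\geq2$, and put $Z_j=Z_{n,1}\vee\dots\vee Z_{n,j}$. We show by induction on $j$ that $\nu(g)\subseteq Z_j$ implies $g\in\langle X_0\rangle$. This is clear if $j=1$ or $g=1$. Otherwise choose $h,h'\in N$ with $\nu(h)=Z_{j-1}$ and $\nu(h')=Z_{n,j}$. Both lie in $\langle X_0\rangle$, and $(g,h,h',\dots,h')$ is admissible, so $g\in\langle X_0\rangle$ by \eqref{eq:word}. Since $Z_n\supseteq\Omega_{\leq n}$ and $n$ was arbitrary, $X_0$ generates $N$. Thus $X=X_0\cup P$ is a symmetric generating set for $NP$.

If an element of $N$ is a product of at most $l$ elements of $X$, then it is a product of at most $l$ elements of $X_0$, because $X_0$ is $P$-invariant. Its norm is then contained in a join of at most $l$ of the $Z_{n,i}$. By Lemma~\ref{lm:lattice}(ii), an element of norm $\Omega_{\leq l+1}$ therefore has length greater than $l$. So $\ell_X$ is unbounded.
\end{proof}

\begin{remark}
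The subgroups $NP$ are the only subgroups of finite index in $G$. Indeed, $\Sym(\nat)$ has no non-trivial finite quotient, so a homomorphism from $N$ to a finite group kills every $U_\alpha$. Let $g\in N$ and $u\in U_0$ be non-trivial. Both $(g,g,\dots,g)$ and $(u,g,\dots,g)$ are admissible, so by \eqref{eq:word} the elements $g$, $g^m$ and $u$ have the same image, which is trivial.
\end{remark}

\end{document}
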